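\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Gerrymandering a circle without Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Straight district boundaries do not prevent gerrymandering.
Alexeev and Mixon proved that a party that bisects a large circle of random voters as it pleases wins both halves about half of the time, and wins neither with probability tending to $1/(1+e^\pi)$.
We give a short, elementary proof of their theorem.
The constant arises as the geometric series $e^{-\pi}-e^{-2\pi}+e^{-3\pi}-\cdots$, by way of a matrix trace and the central limit theorem.
\end{abstract}

\section{Introduction}

A popular remedy for gerrymandering is to insist that voting districts have simple shapes.
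Alexeev and Mixon~\cite{AlexeevM:17} measured how much power this leaves to the mapmaker.
They considered a circular state whose voters flip fair coins, and allowed one party to cut it into two equal districts after seeing the votes.
As the population grows, that party's expected share of the districts tends to
\[
\frac{3}{4}-\frac{1}{2(1+e^\pi)}\approx 73\%.
\]
The hard part of their theorem is the probability that the party wins no district at all.

In this paper, we compute the limit of that probability by simpler means.
The argument in~\cite{AlexeevM:17}, which is the only earlier proof we know of, has three stages, and we replace each of them:
\begin{itemize}
\item
\textbf{Confinement.}
The party is shut out when a certain random walk stays between two barriers.
The original proof quotes the joint law of the minimum, maximum and endpoint of Brownian motion, and extends it to barriers that depend on the endpoint.
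We write the probability for each fixed population in terms of the trace of a matrix whose eigenvectors are sines.
\item
\textbf{Convergence.}
The original proof reaches Brownian motion through Donsker's invariance principle.
Our trace is an alternating sum with decreasing terms, so its limit may be taken term by term.
Each term requires only the central limit theorem for two independent binomials.
\item
\textbf{Summation.}
The original proof ends with two series of double integrals, one evaluated by tiling a half-plane with cones and the other with the digamma function.
Ours ends with a geometric series.
\end{itemize}

Several of our ingredients are borrowed.
The translation to a random walk and the intermediate value argument for winning both districts come from~\cite{AlexeevM:17}, and our use of sums and differences of opposite votes is a discrete version of a change of variables made there.
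After conditioning on these sums, our question concerns the null distribution of Hodges's bivariate sign test~\cite{Hodges:55}, which was determined in full by Klotz~\cite{Klotz:59}; see also~\cite{Ajne:68,Daniels:54,JoffeK:62}.
Lemma~\ref{lem.trace} is therefore a form of a known distribution.
We prove it from scratch, using the classical diagonalization of a random walk with absorbing barriers~\cite[Chapter~XVI]{Feller:68}.
Our contribution is to notice that in this form, the conditioning can be removed and the limit taken almost without calculation.

The next section states the theorem and settles its easier half.
Section~3 deduces the other half from two short lemmas, which are proved in Section~4.
Besides Stirling's formula and the central limit theorem (with the continuous mapping theorem), we quote one textbook fact~\cite{Feller:71}:
the ratio of independent standard normal variables $X$ and $Y$ is standard Cauchy, so that
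\begin{equation}
\label{eq.cauchy}
\mathbb{E}\cos(tX/Y)=e^{-|t|},
\qquad t\in\mathbb{R}.
\end{equation}

\section{The model and main result}

In the \textbf{$(2,n)$-stochastic voter circle model} of~\cite{AlexeevM:17}, the voters are indexed by $\mathbb{Z}/2n\mathbb{Z}$, and their votes $x_i$ are independent and uniform on $\{\pm1\}$.
The mapmaker sees the votes, picks $i$, and forms the districts $[i,i+n)$ and $[i+n,i+2n)$.
A district is \textbf{majority-positive} if it holds at least $q=\lfloor n/2\rfloor+1$ positive votes.
Write $D_n$ for the largest number of majority-positive districts that the mapmaker can obtain.

\begin{theorem}[Main result; Theorem~2 in~\cite{AlexeevM:17}]
In the $(2,n)$-stochastic voter circle model,
\[
\operatorname{Pr}(D_n=2)=\frac{1}{2}-\Theta\Big(\frac{1}{\sqrt{n}}\Big),
\qquad
\lim_{n\rightarrow\infty}\operatorname{Pr}(D_n=0)=\frac{1}{1+e^\pi}.
\]
\end{theorem}

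Define the \textbf{shortfall} $d_i$ to be $q$ minus the number of positive votes in $[i,i+n)$, so that this district is majority-positive exactly when $d_i\leq0$.
If the whole circle holds $P$ positive votes, then every $i$ satisfies
\begin{equation}
\label{eq.shortfall}
d_i+d_{i+n}=L:=2q-P,
\qquad
d_{i+1}-d_i=\frac{x_i-x_{i+n}}{2}\in\{-1,0,1\}.
\end{equation}

We first check that $D_n=2$ if and only if $L\leq0$.
Necessity is immediate from~\eqref{eq.shortfall}.
For sufficiency, note that the integer $\lfloor L/2\rfloor$ lies weakly between $d_0$ and $d_n=L-d_0$.
The shortfall changes by at most one at each step, so some $i$ has $d_i=\lfloor L/2\rfloor$ and $d_{i+n}=\lceil L/2\rceil$.
Both are nonpositive when $L\leq0$.

Since $P$ is symmetric about $n$, it follows that
\[
\frac{1}{2}-\operatorname{Pr}(D_n=2)
=\frac{1}{2}-\operatorname{Pr}(P\geq 2q)
=\frac{1}{2}\operatorname{Pr}(P=n)+\operatorname{Pr}(n<P<2q).
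\]
Here $2q\in\{n+1,n+2\}$, and the most likely value of $P$ is $n$, which has probability $p_n=4^{-n}\binom{2n}{n}$.
Hence the right-hand side lies between $p_n/2$ and $3p_n/2$.
Stirling's formula gives $p_n=\Theta(1/\sqrt{n})$, which proves the first claim.

\section{Proof of the main result}

It remains to treat $D_n=0$.
Pair each voter with the opposite one, and record the totals of the pairs in
\[
T=(x_i+x_{i+n})_{0\leq i<n}.
\]
Call a pair \textbf{split} if its two votes differ, and let $M$ be the number of split pairs.
Then $T$ determines both $L$ and $M$.
A pair holds an odd number of positive votes exactly when it is split, so $L\equiv P\equiv M\pmod 2$.
Given $T$, each split pair is equally likely to be $(+1,-1)$ or $(-1,+1)$, independently of the others.
By~\eqref{eq.shortfall}, this means:
\begin{equation}
\label{eq.walk}
\parbox{0.85\textwidth}{Given $T$, the sequence $d_0,\ldots,d_n$ takes $M$ independent uniform $\pm1$ steps at prescribed times, and otherwise stands still.}
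\end{equation}
From this, Lemma~\ref{lem.trace} derives the exact formula
\[
\operatorname{Pr}(D_n=0\mid T)=\sum_{0<j<L}(-1)^{j-1}\cos^M\Big(\frac{\pi j}{L}\Big).
\]
Replacing $j$ by $L-j$ multiplies the summand by $(-1)^{L+M}=1$.
The middle term $j=L/2$, if there is one, has absolute value at most $1$ and vanishes unless $M=0$, an event of probability $2^{-n}$.
Folding the sum in half and taking expectations therefore gives
\[
\bigg|\operatorname{Pr}(D_n=0)-2\sum_{j\geq1}(-1)^{j-1}c_j(n)\bigg|\leq 2^{-n},
\qquad
c_j(n):=\mathbb{E}\Big[\cos^M\Big(\frac{\pi j}{L}\Big);\,L>2j\Big].
\]
Here $\mathbb{E}[\,\cdot\,;A]$ denotes the integral over the event $A$, and only finitely many terms are nonzero because $L\leq 2q$.

The cosine is positive and decreasing on $(0,\pi/2)$, and the events $\{L>2j\}$ shrink as $j$ grows.
Thus $c_1(n)\geq c_2(n)\geq\cdots\geq0$, and the alternating series bound shows that for every $J\geq1$,
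\[
\bigg|\operatorname{Pr}(D_n=0)-2\sum_{j=1}^{J}(-1)^{j-1}c_j(n)\bigg|\leq 2c_{J+1}(n)+2^{-n}.
\]
By Lemma~\ref{lem.limit}, $2c_j(n)\rightarrow e^{-\pi j}$ for each fixed $j$.
Sending first $n$ and then $J$ to infinity, we conclude that
\[
\lim_{n\rightarrow\infty}\operatorname{Pr}(D_n=0)
=\sum_{j=1}^\infty(-1)^{j-1}e^{-\pi j}
=\frac{1}{1+e^\pi}.
\]

\section{Lemmata}

\begin{lemma}
\label{lem.trace}
With the convention $0^0=1$,
\[
\operatorname{Pr}(D_n=0\mid T)=\sum_{0<j<L}(-1)^{j-1}\cos^M\Big(\frac{\pi j}{L}\Big).
\]
\end{lemma}

\begin{proof}
Since $d_{i+n}=L-d_i$, we have $D_n=0$ exactly when $0<d_i<L$ for all $i\in\{0,\ldots,n\}$.
In particular, both sides vanish if $L\leq1$, so fix a value of $T$ for which $L\geq2$.
Define matrices $K$ and $R$, with rows and columns indexed by $\{1,\ldots,L-1\}$, by
\[
K(a,b)=\tfrac{1}{2}\cdot\mathbf{1}_{\{|a-b|=1\}},
\qquad
R(a,b)=\mathbf{1}_{\{a+b=L\}}.
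\]
Fix an index $a$, and consider the shifted walk $(a+d_i-d_0)_{0\leq i\leq n}$, which starts at $a$.
By~\eqref{eq.walk}, the conditional probability that it stays in $\{1,\ldots,L-1\}$ and ends at $L-a$ is $K^M(a,L-a)$.
Its endpoint is $a+L-2d_0$, which equals $L-a$ exactly when $d_0=a$, and in that case the shifted walk is $(d_i)_{0\leq i\leq n}$ itself.
Hence $K^M(a,L-a)=\operatorname{Pr}(D_n=0,\ d_0=a\mid T)$.
Summing over $a$ gives
\[
\operatorname{Pr}(D_n=0\mid T)=\sum_{0<a<L}K^M(a,L-a)=\operatorname{tr}(K^MR).
\]
For $0<j<L$, put $v_j(a)=\sin(\pi ja/L)$.
This expression vanishes at $a=0$ and $a=L$, so the addition formula for the sine yields
\[
Kv_j=\cos\Big(\frac{\pi j}{L}\Big)v_j,
\qquad
Rv_j=(-1)^{j-1}v_j.
\]
The $L-1$ vectors $v_j$ are nonzero and belong to distinct eigenvalues of $K$, so they form a basis.
Computing the trace in this basis proves the formula.
\end{proof}

\begin{lemma}
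\label{lem.limit}
For each fixed $j\geq1$, $\displaystyle\lim_{n\rightarrow\infty}c_j(n)=\tfrac{1}{2}e^{-\pi j}$.
\end{lemma}

\begin{proof}
Put $\Delta=d_n-d_0$.
Given $T$, this is a sum of $M$ independent uniform signs by~\eqref{eq.walk}, and so $\mathbb{E}[\cos(\theta\Delta)\mid T]=\cos^M\theta$ for every real $\theta$.
Since $T$ determines $L$, we may take $\theta=\pi j/L$ on the event $L>2j$ to get
\[
c_j(n)=\mathbb{E}\big[\cos(\pi j\Delta/L);\,L>2j\big].
\]
Let $g(x,y)=\cos(\pi jx/y)$ for $y>0$, and $g(x,y)=0$ otherwise.
Then
\[
\big|c_j(n)-\mathbb{E}\,g(\Delta,L)\big|\leq\operatorname{Pr}(0<L\leq2j)\leq 2jp_n\longrightarrow0.
\]
The shortfalls $d_0$ and $d_n$ belong to disjoint districts, so they are independent.
Each is $q$ minus a $\operatorname{Binomial}(n,1/2)$ variable, with mean in $\{1/2,1\}$ and variance $n/4$.
By the central limit theorem,
\[
\sqrt{2/n}\,(\Delta,L)=\sqrt{2/n}\,(d_n-d_0,\;d_n+d_0)
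\]
converges in distribution to a pair $(X,Y)$ of independent standard normal variables.
The function $g$ is bounded, invariant under positive scaling, and continuous off the line $y=0$, which $(X,Y)$ almost surely avoids.
Therefore
\[
\lim_{n\rightarrow\infty}\mathbb{E}\,g(\Delta,L)
=\mathbb{E}\,g(X,Y)
=\tfrac{1}{2}\,\mathbb{E}\cos(\pi jX/Y)
=\tfrac{1}{2}e^{-\pi j},
\]
where the second equality uses the symmetry $(X,Y)\mapsto(-X,-Y)$ and the third is~\eqref{eq.cauchy}.
\end{proof}

\end{document}
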